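\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mom}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ck}{\mathcal{B}^k_d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\arraystretch}{1.35}

\title{Optimal approximation using shallow neural networks\\ with unrestricted weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

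\begin{document}
\maketitle

\begin{abstract}
Shallow real- and complex-valued neural networks with $m$ neurons and a suitable smooth activation function approximate $C^k$-functions of $d$ real variables at the rate $m^{-k/d}$. This rate is optimal if the weights are selected continuously. For unrestricted weights it can be beaten by artificial activation functions, and the optimal exponent was unknown even for the GELU. We determine it for a large class, the piecewise D-finite activation functions, which are those that piecewise solve linear differential equations with polynomial coefficients. Our main result states that the polynomial moments of such networks lie in the closure of a polynomial image of $\RR^{\mathcal O(m)}$, however large the weights are. It follows that the networks of norm at most one have metric entropy $\mathcal O(m\ln(1/\eps))$ in a weak norm, and that their approximation error on any class of positive smoothness is bounded from below by the entropy numbers of the class. In particular, the rate $m^{-k/d}$ is optimal up to a logarithm, and the rate $\exp(-\Theta(m^{1/d}))$ is optimal for analytic functions. On the Euclidean ball, the entropy is nearly linear in the number of weights, uniformly in $d$. We also show that D-finiteness cannot be replaced by analyticity, even if the inner weights are bounded.
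\end{abstract}

\section{Introduction}

A basic question in the theory of neural networks is how well a network of a given size can approximate a function of a given smoothness. For networks with one hidden layer, the upper bounds hardly depend on the activation function. Mhaskar \cite{Mh} showed that $m$ neurons approximate $C^k$-functions on $[-1,1]^d$ with error $\mathcal O(m^{-k/d})$ whenever the activation function is smooth and non-polynomial on an interval. Geuchen and Voigtlaender \cite{GV} obtained the same rate, with $d=2n$, for complex-valued neural networks (CVNNs) on $\CC^n$ whose activation function is smooth and non-polyharmonic on an open set.

Lower bounds are much less understood. The rate $m^{-k/d}$ is optimal if the weights depend continuously on the target function \cite{DHM,GV}. Best approximation carries no such restriction, and specially built activation functions reach $m^{-k/(d-1)}$ in the real case \cite{MP} and $m^{-k/(d-2)}$ in the complex case \cite{GSSV}. It is therefore asked in \cite[Section~6]{GV} how the optimal rate for unrestricted weights depends on the activation function.

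The difficulty is cancellation. Neurons with huge coefficients can add up to a bounded function, and the constructions in \cite{Mh,GV} rely on this. Replacing the activation function by an approximation of any fixed accuracy may thus change the network completely, so a lower bound needs some exact structure. The known proofs use that the \emph{values} of the network at suitable points are algebraic functions of a few parameters. This is true for splines and, on a grid, for the logistic function. It fails for the GELU, the error function and most other special functions.

The present paper finds an exact algebraic structure in the \emph{moments} of the network. We only assume that the activation function is \emph{piecewise D-finite}, a condition satisfied by the GELU, ELU, error function, arctangent, sine and Gaussian, and by the modReLU, complex cardioid and complex Gabor wavelet. We show that the moments of degree at most $R$ of all networks with $m$ neurons are described by a single polynomial map of degree $\mathcal O(R)$ in $\mathcal O(m)$ variables (Theorem~\ref{thm:moments}). From this we derive the following statements, none of which restricts the weights.
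\begin{enumerate}
\item A network of $L^1$-norm at most one can be encoded to accuracy $\eps$ in a weak norm using $\mathcal O(m\ln(1/\eps))$ bits (Theorem~\ref{thm:entropy}).
\item On any function class of positive smoothness, $m$ neurons are essentially no better than $\mathcal O(m\ln m)$ bits (Theorem~\ref{thm:carl}).
\item The exponent $k/d$ in \cite{Mh,GV} is optimal (Theorem~\ref{thm:ck}), and so is the exponential rate for analytic functions in \cite{GV} (Theorem~\ref{thm:analytic}).
\item On the ball, the entropy is $\mathcal O(md\ln(md/\eps))$ with a constant that depends only on the activation function (Theorem~\ref{thm:dim}). The curse of dimensionality holds without a continuity assumption (Corollary~\ref{cor:curse}).
\end{enumerate}
The differential equation is essential. Theorem~\ref{thm:entire} gives an entire activation function that nearly attains the rate $m^{-k/(d-1)}$, although it is only evaluated on $[0,1]$. Table~\ref{tab:overview} summarizes the situation.

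\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c}
 & Activation function & Weight selection & Error \\ \hline
\cite{Mh,GV} & smooth, non-polynomial/-polyharmonic & continuous & $\mathcal O(m^{-k/d})$\\ \hline
\cite{DHM,GV} & continuous & continuous & $\Omega(m^{-k/d})$\\ \hline
\cite{Ma,GSSV} & continuous, $\ell<d$ & unrestricted & $\Omega(m^{-k/(d-\ell)})$\\ \hline
Theorem~\ref{thm:ck} & piecewise D-finite & unrestricted & $\widetilde\Omega(m^{-k/d})$\\ \hline
Theorem~\ref{thm:entire} & a special entire function & unrestricted & $\widetilde{\mathcal O}(m^{-k/(d-1)})$
\end{tabular}
\caption{Approximation of $C^k$-functions of $d$ real variables using $m$ neurons. Here $\ell=1$ for real and $\ell=2$ for complex networks. A tilde hides logarithmic factors.}
\label{tab:overview}
\end{table}

\subsection{Related Work}

\textbf{Lower bounds for unrestricted weights.}
Maiorov and Meir \cite{MM} proved the lower bound $(m\ln m)^{-k/d}$ for splines and for the logistic function; see also \cite[Theorem~4.3]{GV} and \cite{AFGM}. This argument by point values extends to semialgebraic activation functions such as the modReLU, so the novelty of Theorem~\ref{thm:ck} lies in the transcendental case. Goebbels \cite{Go} treats further activation functions, including the arctangent, for $d=1$. For Pfaffian activation functions, the VC dimension bound of Karpinski and Macintyre \cite{KM} gives only $m^{-4k/d}$. As far as we know, the best previous lower bound for the GELU and $d\ge2$ was the bound $m^{-k/(d-1)}$ for arbitrary ridge functions \cite{Ma,GSSV}. From these last two papers we take the idea of applying Warren's theorem \cite{Wa} to the coefficients of a polynomial expansion. There, the number of parameters per neuron grows with the degree of the expansion. Here it stays bounded.

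\textbf{Lower bounds for restricted weights.}
Petrova and Wojtaszczyk \cite{PW} bound the approximation error of general compact sets by their entropy numbers, with estimates that deteriorate as the weights grow. Siegel and Xu \cite{SX} use entropy to obtain sharp lower bounds under a bound on the coefficients. Theorem~\ref{thm:carl} is an inequality of this type in which the size of the weights does not appear.

\textbf{D-finite functions.}
That integration preserves holonomic systems of differential equations is classical; see \cite{Ze}. Our proof uses the dimension count by which Lipshitz \cite{Li} treated diagonals of D-finite power series. Recurrences for the moments of piecewise D-finite functions have been used for signal reconstruction in \cite{Ba,BB,BJL}. We are not aware of an earlier use of these tools for lower bounds in neural network approximation.

\section{Preliminaries}

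\textbf{Shallow neural networks.}
For $d,\ell,m\in\NN$ and an activation function $\phi:\RR^\ell\to\CC$ we write
\[
\Sigma^\phi_{d,m}:=\Big\{\RR^d\ni x\mapsto\sum_{j=1}^m c_j\,\phi(A_jx+b_j):\ c_j\in\CC,\ A_j\in\RR^{\ell\times d},\ b_j\in\RR^\ell\Big\}.
\]
For $\ell=1$ this set contains the usual real-valued networks. For $\ell=2$ and $d=2n$ it contains the shallow CVNNs on $\CC^n$, and for $\ell=d$ it contains the radial basis function networks with arbitrary centers and shapes. Our lower bounds apply to all of these.

\textbf{Approximation.}
Let $Q_d:=[-1,1]^d$, and let $B_d$ be the closed Euclidean unit ball. For $1\le p\le\infty$ and $K\subseteq L^p(Q_d)$ we study the error
\[
E_m(K)_p:=\sup_{f\in K}\ \inf_{g\in\Sigma^\phi_{d,m}}\|f-g\|_{L^p(Q_d)}.
\]
The \emph{entropy number} $e_n(K)_p$ is the infimum of all $\eps>0$ such that $2^n$ balls of radius $\eps$ in $L^p(Q_d)$ cover $K$. We say that $K$ has \emph{positive smoothness} if there are $M,s>0$ with
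\begin{equation}\label{eq:smooth}
\|f\|_{L^p(Q_d)}\le M\quad\text{and}\quad\|f(\cdot+y)-f\|_{L^p(Q_d\cap(Q_d-y))}\le M|y|^s\qquad(f\in K,\ y\in\RR^d).
\end{equation}
An example is the set $\Ck$, $k\in\NN$, of all $f\in C^k(Q_d;\RR)$ whose partial derivatives of order at most $k$ are bounded by $1$. For a finite measure $\mu$ we use the weak norm
\[
\|f\|_{*,\mu}:=\sup\Big\{\Big|\int f\varphi\,d\mu\Big|:\ \varphi:\RR^d\to[-1,1]\text{ is $1$-Lipschitz}\Big\}.
\]
We omit $\mu$ if it is the Lebesgue measure on $Q_d$.

\textbf{Piecewise D-finite functions.}
A function is called D-finite if its derivatives span a finite-dimensional space over the rational functions. We write this condition as a first-order system and impose it only outside an algebraic hypersurface.

\begin{definition}\label{def:dfinite}
A continuous function $\phi:\RR^\ell\to\CC$ is \emph{piecewise D-finite} if there are a real polynomial $q\not\equiv0$, a smooth map $Y:\{q\ne0\}\to\CC^r$ with $Y_1=\phi$, and matrices $M_1,\dots,M_\ell$ with polynomial entries such that
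\[
q\,\partial_iY=M_iY\quad\text{on }\{q\neq0\}\qquad(i=1,\dots,\ell).
\]
\end{definition}

\textbf{Important activation functions.}
The following table verifies the definition in several cases. Here $\Phi$ is the standard normal distribution function, $z\in\CC\cong\RR^2$, $b<0$ and $\chi=\one_{|z|>-b}$.
\begin{center}
\begin{tabular}{l|l|l|l}
 & $\phi$ & $q$ & $Y$\\ \hline
GELU & $t\,\Phi(t)$ & $1$ & $(\phi,\Phi,\Phi')$\\
ELU & $t\one_{t>0}+(e^t-1)\one_{t<0}$ & $t$ & $(\phi,\one_{t>0},e^t\one_{t<0})$\\
error function, sine & $\operatorname{erf}t$, \ $\sin t$ & $1$ & $(\phi,\phi')$\\
arctangent & $\arctan t$ & $1+t^2$ & $(\phi,1)$\\
Gaussian, Gabor wavelet & $e^{-|t|^2}$, \ $e^{iz-|z|^2}$ & $1$ & $(\phi)$\\
modReLU & $(z+bz/|z|)\chi$ & $|z|^2(|z|^2-b^2)$ & $(\phi,\chi,\chi/|z|)$\\
complex cardioid & $\frac z2(1+\RE z/|z|)$ & $|z|^2$ & $(\phi,1,1/|z|)$
\end{tabular}
\end{center}
Direct sums and tensor products of the vectors $Y$ show that the class is closed under sums and products. It thus also contains the split activation function $\phi(\RE z)+i\phi(\IM z)$ and the gated unit $t_1\phi(t_2)$ for each univariate $\phi$ above.

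\section{Main results}

We state the results here and indicate the ideas of the proofs. Complete proofs are given in Appendices~\ref{app:moments} and~\ref{app:entropy}. Everything rests on the structure of the moment vector
\[
\mom_R(g):=\Big(\int_{Q_d}x^\alpha g(x)\,dx\Big)_{\alpha\in\NN_0^d,\ |\alpha|\le R}.
\]

\begin{theorem}\label{thm:moments}
Let $\phi$ be piecewise D-finite and $d\in\NN$. Then there exist $\rho,C\in\NN$, depending only on $\phi$ and $d$, with the following property: For all $m,R\in\NN$ there is a polynomial map $\Psi$ on $\RR^{\rho m}$ of degree at most $CR$ such that
\[
\mom_R(g)\in\overline{\Psi(\RR^{\rho m})}\qquad\text{for every }g\in\Sigma^\phi_{d,m}.
\]
\end{theorem}

\begin{proof}[Sketch of proof]
It suffices to treat one neuron. Its moments are the derivatives at $\xi=0$ of the Laplace transform $G(\xi)=\int_{Q_d}e^{\xi\cdot x}\phi(Ax+b)\,dx$. We first insert a weight that vanishes to infinite order on the boundary of the cube and at the singularities of the neuron. The weighted neuron is still D-finite, and integration by parts produces no boundary terms. A dimension count then shows that $G$ satisfies linear differential equations whose coefficients are polynomials in $\xi$ \emph{and in the parameters of the neuron}. At a generic point, all derivatives of $G$ are therefore determined by a bounded number of them, which we treat as free variables. Passing to the closure removes both the genericity assumption and the weight.
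\end{proof}

The point is that $\rho$ does not depend on $R$ and that there is no error term which a large coefficient could amplify. Warren's theorem now gives an entropy bound.

\begin{theorem}\label{thm:entropy}
Let $\phi$ be piecewise D-finite and $d\in\NN$. Then there exists $C=C(\phi,d)$ such that for all $m\in\NN$ and $\eps\in(0,1]$ the set $\{g\in\Sigma^\phi_{d,m}:\|g\|_{L^1(Q_d)}\le1\}$ can be covered by $(2/\eps)^{Cm}$ balls of radius $\eps$ with respect to $\|\cdot\|_*$.
\end{theorem}

Up to the value of $C$, this is the covering number of the unit ball of an $m$-dimensional normed space. A weak norm is necessary, since the single neurons $\sin(jx_1)$, $j\in\NN$, are not totally bounded in any $L^p$. For targets with some smoothness, however, the weak norm is sufficient.

\begin{theorem}\label{thm:carl}
Let $\phi$ be piecewise D-finite, let $1\le p\le\infty$ and $\beta>0$, and let $K\subseteq L^p(Q_d)$ have positive smoothness. Then there exist $C_0=C_0(d)$ and $C=C(\phi,d,p,K,\beta)$ such that
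\[
e_{\lceil Cm\ln m\rceil}(K)_p\le C_0\,E_m(K)_p+m^{-\beta}\qquad\text{for all }m\ge2.
\]
In particular, if $e_n(K)_p\ge c\,n^{-\kappa}$ for some $c,\kappa>0$ and all $n\in\NN$, then $E_m(K)_p\ge c'(m\ln m)^{-\kappa}$ for some $c'>0$ and all $m\geq2$.
\end{theorem}

\begin{proof}[Sketch of proof]
We encode $f\in K$ by choosing a nearly best network, rounding it in the weak norm, and averaging the result over cubes whose side length is a negative power of $m$.
\end{proof}

Theorem~\ref{thm:carl} turns the known entropy estimates for Sobolev, Besov, mixed smoothness and Barron classes into lower bounds for networks with unrestricted weights. For $C^k$-functions it answers the question from \cite{GV} for all activation functions that are piecewise D-finite and satisfy the hypothesis of the known upper bounds.

\begin{theorem}\label{thm:ck}
Let $\phi$ be piecewise D-finite and $d,k\in\NN$. Then there exists $c=c(\phi,d,k)>0$ with
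\[
E_m(\Ck)_1\ge c\,(m\ln m)^{-k/d}\qquad\text{for all }m\ge2 .
\]
\end{theorem}

Conversely, $E_m(\Ck)_\infty\le Cm^{-k/d}$ if $\ell=1$ and $\phi$ is real-valued, smooth and non-polynomial on an interval \cite{Mh}. The same bound is attained by CVNNs if $\ell=2$, $d=2n$ and $\phi$ is smooth and non-polyharmonic on an open set \cite[Theorem~3.2]{GV}. In both cases the optimal exponent is thus exactly $k/d$, in every $L^p$.

\section{Optimality of the derived bounds}

The logarithm in Theorem~\ref{thm:ck} accounts for the degree of the map $\Psi$. For analytic target functions this loss can be avoided. Given $\nu>1$, let $\mathcal E_\nu:=\{(z+z^{-1})/2:1\le|z|\le\nu\}$. Let $\mathcal V_d(\nu)$ be the set of functions on $Q_d$ that extend holomorphically to a neighborhood of $\mathcal E_\nu^d$ and are bounded by $1$ on $\mathcal E_\nu^d$. The proofs for this section are in Appendix~\ref{app:opt}.

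\begin{theorem}\label{thm:analytic}
Let $\phi$ be piecewise D-finite, $d\in\NN$ and $\nu>1$. Then there exists $C=C(\phi,d,\nu)$ with
\[
E_m(\mathcal V_d(\nu))_1\ge\exp(-Cm^{1/d})\qquad\text{for all }m\in\NN.
\]
\end{theorem}

This matches the upper bound $\exp(-cm^{1/d})$ for CVNNs from \cite[Remark~3.3]{GV}, up to the constant in the exponent.

We next examine the hypothesis on $\phi$. The activation functions in \cite{MP,GV} that beat the rate $m^{-k/d}$ store a dense set of functions along the real axis and retrieve them using large biases. One might hope that this becomes impossible for an analytic function on a compact interval. It does not.

\begin{theorem}\label{thm:entire}
Let $d\ge2$, $k\in\NN$, and let $\gamma:\NN\to[1,\infty)$ tend to infinity. Then there exist an entire function $\phi$, real-valued on $\RR$, and $C>0$ with the following property: For all $m\in\NN$ and $f\in\Ck$ there is a network $g\in\Sigma^\phi_{d,m}$ with
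\[
\|f-g\|_{L^\infty(Q_d)}\le C\,(m/\gamma(m))^{-k/(d-1)}
\]
whose neurons satisfy $A_jx+b_j\in[0,1]$ for all $x\in Q_d$.
\end{theorem}

\begin{proof}[Sketch of proof]
We store the functions in different frequency bands of $\phi$, with rapidly decreasing amplitudes. An average of $2^r$ translates removes the first $r$ bands and exposes the next one.
\end{proof}

The restriction of $\phi$ to $[0,1]$ is definable in the o-minimal structure $\RR_{\mathrm{an}}$. Hence neither analyticity nor o-minimality can replace D-finiteness in Theorem~\ref{thm:ck}.

\section{Tractability in terms of the input dimension}

So far the constants depend on $d$. On the ball, rotation invariance reduces the moments of a neuron to moments in $\ell$ variables, which makes this dependence explicit. Let $\mu_d$ be the uniform probability measure on $B_d$. The proofs for this section are in Appendix~\ref{app:dim}.

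\begin{theorem}\label{thm:dim}
Let $\phi:\RR^\ell\to\CC$ be piecewise D-finite. Then there exists $C=C(\phi)$ such that for all $d\ge\ell$, $m\in\NN$ and $\eps\in(0,1]$ the set $\{g\in\Sigma^\phi_{d,m}:\|g\|_{L^2(\mu_d)}\le1\}$ can be covered by $(2md/\eps)^{Cmd}$ balls of radius $\eps$ with respect to $\|\cdot\|_{*,\mu_d}$.
\end{theorem}

Each weight therefore carries only $\mathcal O(\ln(2md/\eps))$ bits that a Lipschitz test function can detect. The same reduction yields the curse of dimensionality for $C^k$-functions, which is proved in \cite[Theorem~5.1]{GV} under continuous weight selection.

\begin{corollary}\label{cor:curse}
Let $\phi:\RR^\ell\to\CC$ be piecewise D-finite and $k\in\NN$. Then there exist $\eps_0=\eps_0(k)>0$ and $c=c(\phi)>0$ such that, for all $d\ge\ell$, the inequality $E_m(\Ck)_\infty<\eps_0$ implies $m\ge c\,2^d/d^2$.
\end{corollary}

\section{Limitations}

Our results do not settle the question from \cite{GV} completely. Three points remain open.
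\begin{enumerate}
\item For $C^k$-functions, the upper and lower bounds differ by the factor $(\ln m)^{k/d}$.
\item Functions with infinitely many complex singularities are not D-finite. The logistic function and $\tanh$ are covered by \cite{MM}, but neither method applies to the softplus $\ln(1+e^t)$.
\item D-finiteness is not preserved under composition, so the method is confined to one hidden layer.
\end{enumerate}

\section{Conclusion}

For a piecewise D-finite activation function, the moments of a shallow network depend on only $\mathcal O(m)$ algebraic parameters. Arbitrarily large weights and discontinuous weight selection therefore improve the classical rates for $C^k$-functions by at most a logarithmic factor, in the real and in the complex case. More generally, the metric entropy of a function class of positive smoothness limits what these networks can achieve on it.

\appendix

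\section{Postponed proofs concerning the moments of a network}\label{app:moments}

We first record how degrees grow when a first-order system is differentiated.

\begin{lemma}\label{lem:degree}
Let $u$ be a polynomial and $H_1,\dots,H_d$ square polynomial matrices in the variables $(x,\theta)$, all of degree at most $\delta$. Then there are polynomial matrices $H^{(\beta)}$, $\beta\in\NN_0^d$, of degree at most $\delta|\beta|$ with the following property: If $\theta$ is fixed and a smooth function $Z$ satisfies $u\,\partial_{x_j}Z=H_jZ$ for all $j$ on an open set, then $u^{|\beta|}\partial_x^\beta Z=H^{(\beta)}Z$ on that set.
\end{lemma}

\begin{proof}
Start with $H^{(0)}=I$. Differentiating the identity for $\beta$ and multiplying by $u$ shows that one may take
\[
H^{(\beta+e_j)}=u\,\partial_{x_j}H^{(\beta)}-|\beta|(\partial_{x_j}u)H^{(\beta)}+H^{(\beta)}H_j.\qedhere
\]
\end{proof}

The next proposition is the core of the paper. The case of the ball and the exponent $s$ are needed only in Appendix~\ref{app:dim}.

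\begin{proposition}\label{prop:neuron}
Let $\phi:\RR^d\to\CC$ be piecewise D-finite. Let either $\Omega=Q_d$ and $w(x)=\prod_i(1-x_i^2)$, or $\Omega=B_d$ and $w(x)=1-|x|^2$. Then there exist $\rho,C\in\NN$ such that for each $R\in\NN$ there is a polynomial map $\Psi_R$ on $\RR^\rho$ of degree at most $CR$ with
\[
\Big(c\int_\Omega x^\alpha\phi(Ax+b)\,w(x)^s\,dx\Big)_{|\alpha|\le R}\in\overline{\Psi_R(\RR^\rho)}
\]
for all $c\in\CC$, $A\in\RR^{d\times d}$, $b\in\RR^d$ and $s\ge0$.
\end{proposition}

\begin{proof}
Let $q,Y,M_i$ and $r$ be as in Definition~\ref{def:dfinite}. We use parameters $\theta=(A,b,s,\tau)$ from the open set $\Theta:=\{\det A\ne0,\ s>0,\ \tau>0\}$. Put
\[
h(x,\theta):=w(x)\,q(Ax+b),\qquad U_\theta:=\{x\in\Omega:h(x,\theta)\neq0\}.
\]
The set $U_\theta$ is open because $w$ vanishes on $\partial\Omega$. It has full measure in $\Omega$ because $A$ is invertible. Let $\omega_\theta:=w^s\exp(-\tau/h^2)$ on $U_\theta$ and $\omega_\theta:=0$ elsewhere, and define
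\[
F_\theta(x):=\omega_\theta(x)\,\phi(Ax+b),\qquad G(\xi,\theta):=\int_\Omega e^{\xi\cdot x}F_\theta(x)\,dx\qquad(\xi\in\RR^d).
\]

\emph{Step 1: Differential equations for $F_\theta$.}
On $U_\theta$, the function $F_\theta$ is the first entry of $Z:=\omega_\theta\,Y(A\cdot+b)$, and
\[
\partial_jZ=\Big(s\frac{\partial_jw}{w}+2\tau\frac{\partial_jh}{h^3}\Big)Z+\frac1{q(Ax+b)}\sum_{i=1}^dA_{ij}M_i(Ax+b)\,Z .
\]
Both $w$ and $q(Ax+b)$ divide $h$. Hence $h^3\partial_jZ=H_jZ$ with matrices $H_j$ that are polynomial in $(x,\theta)$.

Fix $i\in\{1,\dots,d\}$ and $n\in\NN$. By Lemma~\ref{lem:degree}, for $a\in\NN_0$ and $\beta\in\NN_0^d$ with $a+|\beta|\le n$ we can write
\[
h^{3n}x_i^a\,\partial^\beta F_\theta=v_{a,\beta}^TZ\quad\text{on }U_\theta,
\]
where $v_{a,\beta}\in\CC[x,\theta]^r$ has degree at most $C_1n$ and $C_1$ is independent of $n$. Over the field $\CC(\theta)$, the vectors $v_{a,\beta}$ lie in a space of dimension $\mathcal O(n^d)$, while their number is $\binom{n+d+1}{d+1}$. We fix $n$ so large that they are linearly dependent. Clearing denominators gives polynomials $\lambda_{a,\beta}\in\CC[\theta]$, not all zero, such that for every $\theta\in\Theta$
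\[
LF_\theta=0\quad\text{on }U_\theta,\qquad\text{where }L:=\sum_{a,\beta}\lambda_{a,\beta}(\theta)\,x_i^a\,\partial^\beta .
\]

\emph{Step 2: Differential equations for $G$.}
Let $L^*\varphi:=\sum_{a,\beta}\lambda_{a,\beta}(\theta)(-\partial)^\beta(x_i^a\varphi)$. Choose $\zeta\in C^\infty(\RR)$ with $\zeta=0$ on $[-1,1]$ and $\zeta=1$ outside $(-2,2)$. For fixed $(\xi,\theta)$ and $\eta\in(0,1)$, the function $\varphi_\eta:=\one_\Omega\,\zeta(h/\eta)\,e^{\xi\cdot x}$ belongs to $C_c^\infty(U_\theta)$. Integration by parts gives $\int_\Omega F_\theta\,L^*\varphi_\eta\,dx=0$.

On the part of $\Omega$ where $|h|>2\eta$ we have $L^*\varphi_\eta=L^*e^{\xi\cdot x}$. On the rest of $\Omega$ both functions are $\mathcal O(\eta^{-n})$, whereas $F_\theta=\mathcal O(e^{-\tau/(4\eta^2)})$. Letting $\eta\to0$ yields $\int_\Omega F_\theta\,L^*e^{\xi\cdot x}\,dx=0$. Since $(-\partial_x)^\beta(x_i^ae^{\xi\cdot x})=\partial_{\xi_i}^a\big((-\xi)^\beta e^{\xi\cdot x}\big)$, this means
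\begin{equation}\label{eq:ode}
\sum_{a,\beta}\lambda_{a,\beta}(\theta)\,\partial_{\xi_i}^a\big((-\xi)^\beta G(\xi,\theta)\big)=0\qquad\text{on }\RR^d\times\Theta .
\end{equation}
This is a linear ordinary differential equation in $\xi_i$ with coefficients in $\CC[\xi,\theta]$. If $a^*$ is the largest $a$ for which some $\lambda_{a,\beta}$ is non-zero, its leading coefficient is the non-zero polynomial $D_i:=\sum_\beta\lambda_{a^*,\beta}(\theta)(-\xi)^\beta$. We obtain one such equation for each $i$. Differentiating it with respect to $\xi_i$ does not change $D_i$, so we may assume that all $d$ equations have the same order $n_0\ge1$.

\emph{Step 3: The polynomial map.}
Let $D:=D_1\cdots D_d$. The ring $\mathcal R:=\CC[\xi,\theta,1/D]$ is closed under differentiation. On $\{D\ne0\}$, equation \eqref{eq:ode} expresses $\partial_{\xi_i}^{n_0}G$ as an $\mathcal R$-linear combination of the $\partial_{\xi_i}^aG$ with $a<n_0$. By differentiating this identity, we express any $\partial_\xi^\alpha G$ with $\alpha_i\ge n_0$ through derivatives of smaller total order. By induction, every $\xi$-derivative of $G$ is an $\mathcal R$-linear combination of the entries of
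\[
V:=(\partial_\xi^\alpha G)_{\alpha\in\{0,\dots,n_0-1\}^d}.
\]
Hence there are a power $u$ of $D$ and polynomial matrices $\widetilde H_j$ with $u\,\partial_{\xi_j}V=\widetilde H_jV$ on $\{D\ne0\}$. Lemma~\ref{lem:degree} now provides a constant $C_2\ge\deg u$ and polynomial vectors $\pi_\alpha(\xi,\theta)$ of degree at most $C_2|\alpha|$ such that
\[
u^{|\alpha|}\,\partial_\xi^\alpha G=\pi_\alpha^TV\quad\text{on }\{D\neq0\}\qquad\text{for all }\alpha\in\NN_0^d .
\]
We define
\[
\Psi_R(\xi,\theta,y):=\big(u(\xi,\theta)^{R-|\alpha|}\,\pi_\alpha(\xi,\theta)^Ty\big)_{|\alpha|\le R},\qquad y\in\CC^{n_0^d}.
\]
This is a polynomial map of degree at most $C_2R+1$ in $\rho:=d^2+2d+2+2n_0^d$ real variables. If $\theta\in\Theta$ and $D(\xi,\theta)\ne0$, the choice $y=c\,u^{-R}V$ shows that its image contains
\begin{equation}\label{eq:vector}
\big(c\,\partial_\xi^\alpha G(\xi,\theta)\big)_{|\alpha|\le R}=\Big(c\int_\Omega x^\alpha e^{\xi\cdot x}\omega_\theta(x)\,\phi(Ax+b)\,dx\Big)_{|\alpha|\le R}.
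\end{equation}

\emph{Step 4: Passing to the closure.}
For each $x$, the number $\omega_\theta(x)\in[0,1]$ depends continuously on $\theta\in\Theta$. By dominated convergence, \eqref{eq:vector} is continuous on $\RR^d\times\Theta$, in which $\{D\ne0\}$ is dense. Thus $\overline{\Psi_R(\RR^\rho)}$ contains \eqref{eq:vector} for $\xi=0$ and all $\theta\in\Theta$. As $\tau\to0$ we have $\omega_\theta\to w^s$ almost everywhere on $\Omega$. This proves the claim for invertible $A$ and $s>0$. Since $\phi$ is continuous, a last application of dominated convergence gives it for all $A$ and $s\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
We may assume $\ell=d$. Indeed, if $\ell<d$, we regard $\phi$ as a function of $d$ variables and add zero rows to $A_j$ and $b_j$. If $\ell>d$, we add zero columns to $A_j$ and use
\[
\int_{Q_d}x^\alpha g\,dx=2^{d-\ell}\int_{Q_\ell}x^{(\alpha,0)}g\,dx .
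\]
Now apply Proposition~\ref{prop:neuron} with $\Omega=Q_d$ and $s=0$, and put $\Psi(y_1,\dots,y_m):=\sum_{j=1}^m\Psi_R(y_j)$. A sum of closures is contained in the closure of the sum, so $\Psi$ has the required property.
\end{proof}

\section{Postponed proofs for the entropy bounds}\label{app:entropy}

\subsection{Prerequisites}

We use Warren's theorem \cite{Wa} in the form given in \cite{GJ}: If $S\ge P$ and $\Delta\ge1$, then $S$ real polynomials of degree at most $\Delta$ on $\RR^P$ attain at most $(8e\Delta S/P)^P$ sign vectors in $\{-1,0,1\}^S$. For $S<P$ there are at most $3^P$ sign vectors, so the bound $(8e\Delta S)^P$ holds in all cases. A subset of $\RR^N$ is called \emph{$\delta$-separated} if its points have pairwise distance at least $\delta$ in the maximum norm.

\begin{lemma}\label{lem:warren}
Let $\Psi:\RR^P\to\RR^N$ be a polynomial map of degree at most $\Delta\in\NN$, and let $\delta\in(0,1]$. Then a $\delta$-separated subset of $\overline{\Psi(\RR^P)}\cap[-1,1]^N$ has at most $(200\,\Delta N/\delta)^P$ elements.
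\end{lemma}

\begin{proof}
Move each point by less than $\delta/4$ into $\Psi(\RR^P)$. The new points lie in $[-2,2]^N$, and any two of them differ by more than $\delta/2$ in some coordinate. Their preimages therefore give distinct sign vectors of the polynomials $\Psi_i-j\delta/2$, where $1\le i\le N$ and $j\in\ZZ$ with $|j|\le4/\delta$. There are at most $9N/\delta$ such polynomials, and $72e<200$.
\end{proof}

Together with Theorem~\ref{thm:moments}, this has the following consequence. If $T$ is any $\RR$-linear map from the space of moment vectors to $\RR^N$, then a $\delta$-separated subset of $\{T\mom_R(g):g\in\Sigma^\phi_{d,m}\}\cap[-1,1]^N$ has at most
\begin{equation}\label{eq:count}
(C_3RN/\delta)^{\rho m}
\end{equation}
elements, where $C_3=C_3(\phi,d)\ge1$.

\begin{lemma}\label{lem:bernstein}
Let $\varphi:\RR^d\to[-1,1]$ be $1$-Lipschitz, $\eps>0$ and $n:=\lceil16d/\eps^2\rceil$. Then there is a real polynomial $P$ of degree at most $n$ in each variable with $|P|\le1$ and $|P-\varphi|\le\eps/4$ on $Q_d$.
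\end{lemma}

\begin{proof}
Take the Bernstein polynomial $P(x):=\EE\,\varphi(X)$, where the $X_i$ are independent and $X_i$ is the average of $n$ independent random signs with mean $x_i$. Then $|P(x)-\varphi(x)|\le\EE|X-x|\le\sqrt{d/n}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:entropy}, \ref{thm:carl} and \ref{thm:ck}}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $n$ be as in Lemma~\ref{lem:bernstein} and $N:=(n+1)^d$. Let $T_\alpha$, $\alpha\in\{0,\dots,n\}^d$, be the tensor product Chebyshev polynomials. By orthogonality, the Chebyshev coefficients of the polynomial $P$ from that lemma have modulus at most $2^d$. For $g,g'$ in the unit ball of $L^1(Q_d)$ we thus get
\[
\|g-g'\|_*\le\frac\eps2+2^dN\max_\alpha\Big|\int_{Q_d}(g-g')\,T_\alpha\,dx\Big|.
\]
The real and imaginary parts of the numbers $\int gT_\alpha\,dx$ form a vector in $[-1,1]^{2N}$ that depends $\RR$-linearly on $\mom_{dn}(g)$. For a family of networks with pairwise $\|\cdot\|_*$-distances larger than $\eps$, these vectors are $\eps/(2^{d+2}N)$-separated. Since $n$ and $N$ are bounded by powers of $2/\eps$ with exponents depending only on $d$, \eqref{eq:count} shows that the family has at most $(2/\eps)^{Cm}$ elements. A maximal such family provides the centers of the covering.
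\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carl}]
Fix a Lipschitz function $\psi\ge0$ on $\RR^d$ with support in $[0,1]^d$ and integral $1$, and let $C_0:=\|\psi\|_{L^\infty}$. Partition $Q_d$ into cubes $I=a_I+[0,h]^d$, where $2/h\in\NN$, and put
\[
Sf:=\sum_I\Big(h^{-d}\int_If(x)\,\psi\Big(\frac{x-a_I}h\Big)dx\Big)\one_I .
\]
On each cube, $|Sf|$ is at most $C_0$ times the average of $|f|$. Hence $\|Sf\|_{L^p}\le C_0\|f\|_{L^p}$. Moreover,
\[
|f(x)-Sf(x)|\le C_0h^{-d}\int_{[-h,h]^d}|f(x+y)-f(x)|\,\one_{Q_d}(x+y)\,dy .
\]
By Minkowski's inequality and \eqref{eq:smooth}, this gives $\|f-Sf\|_{L^p}\le C_4h^s$ for $f\in K$. Finally, the definition of the weak norm gives $\|Sf\|_{L^p}\le C_5h^{-d-1}\|f\|_*$ for all $f\in L^1(Q_d)$.

Let $f\in K$ and $\eta>0$. As $0\in\Sigma^\phi_{d,m}$, there is a network $g$ with $\|f-g\|_{L^p}\le\min\{E_m(K)_p+\eta,M\}$. Then $\|g\|_{L^1}\le M':=2^{d+1}M$. By Theorem~\ref{thm:entropy} and scaling, there is a set of at most $(2/\eps)^{Cm}$ functions, independent of $f$, that contains some $g'$ with $\|g-g'\|_*\le M'\eps$. We conclude
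\[
\|f-Sg'\|_{L^p}\le C_4h^s+C_0\big(E_m(K)_p+\eta\big)+C_5M'h^{-d-1}\eps .
\]
We choose first $h$ and then $\eps$ such that the first and the last term are each at most $m^{-\beta}/2$. This is possible with $\ln(2/\eps)=\mathcal O(\ln m)$. Letting $\eta\to0$ proves the inequality.

For the last statement take $\beta=\kappa+1$. This gives the claim for large $m$, and the remaining cases follow because $E_m(K)_p$ is non-increasing in $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ck}]
By Theorem~\ref{thm:carl} it suffices to recall the classical estimate $e_n(\Ck)_1\ge cn^{-k/d}$. Let $J\in\NN$ be minimal with $N:=J^d\ge8(n+1)$, and split $Q_d$ into $N$ equal cubes. In each cube place a rescaled copy of a fixed smooth bump, of height $c_1J^{-k}$. For small $c_1=c_1(d,k)$, all sums of these bumps with signs $\pm1$ belong to $\Ck$. By the Gilbert--Varshamov bound there are at least $2^{N/8}>2^n$ sign vectors of pairwise Hamming distance at least $N/8$. The corresponding functions have pairwise $L^1$-distance at least $c_2J^{-k}$, and in any covering by $2^n$ balls two of them share a ball.
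\end{proof}

\section{Postponed proofs for the optimality results}\label{app:opt}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Let $R:=\lceil(2\rho m)^{1/d}\rceil$ and $N:=R^d\geq2\rho m$. Let $P_\alpha$, $\alpha\in\{0,\dots,R-1\}^d$, be the tensor product Legendre polynomials, normalized by $P_\alpha(1,\dots,1)=1$. They are bounded by $1$ on $Q_d$ and hence, by Bernstein's inequality for the ellipse, by $\nu^{dR}$ on $\mathcal E_\nu^d$. The dual polynomials $\widetilde P_\alpha:=\prod_i(\alpha_i+\frac12)\cdot P_\alpha$ satisfy $\int_{Q_d}\widetilde P_\alpha P_\beta\,dx=\delta_{\alpha\beta}$ and $|\widetilde P_\alpha|\le N$ on $Q_d$.

Put $\lambda:=N^{-1}\nu^{-dR}$ and $\delta:=1/(32\,C_3dRN)$. There are at least $(4\delta)^{-N}$ vectors $a\in(2\delta\ZZ)^N\cap[0,\frac12]^N$, and for each of them $f_a:=\lambda\sum_\alpha a_\alpha P_\alpha$ belongs to $\mathcal V_d(\nu)$.

Suppose that every $f_a$ has $L^1$-distance at most $\lambda\delta/(2N)$ from some $g_a\in\Sigma^\phi_{d,m}$. Then the vector $(\lambda^{-1}\RE\int g_a\widetilde P_\alpha\,dx)_\alpha$ is within $\delta/2$ of $a$ in the maximum norm. These vectors are $\delta$-separated, lie in $[-1,1]^N$, and depend $\RR$-linearly on $\mom_{dR}(g_a)$. By \eqref{eq:count},
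\[
(4\delta)^{-2\rho m}\le(4\delta)^{-N}\le(C_3dRN/\delta)^{\rho m}.
\]
This says $\delta\ge1/(16\,C_3dRN)$, a contradiction. Hence $E_m(\mathcal V_d(\nu))_1\ge\lambda\delta/(2N)\ge\exp(-Cm^{1/d})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
We use the following result on ridge functions; see \cite{Ma} and \cite[Theorem~F.2]{GV}. For each $J\in\NN$ there are $a_1,\dots,a_J\in\RR^d$ of length $d^{-1/2}$ such that every $f\in\Ck$ has uniform distance at most $C_6J^{-k/(d-1)}$ from a sum $\sum_{j=1}^Jg_j(a_j\cdot x)$ with $g_j\in C([-1,1];\RR)$. Here $C_6=C_6(d,k)$. The set $\Ck$ is totally bounded in the uniform norm. After doubling $C_6$, we may thus take all $g_j$ from a finite set $\mathcal G_J$ that is independent of $f$.

Choose $1=m_0<m_1<\cdots$ with $\gamma(m)\ge2^r$ for $m\ge m_r$, and put $\eta_r:=m_{r+1}^{-k-1}$. For each $r\ge0$, place affinely reparametrized copies of all functions in $\bigcup_{J<m_{r+1}}\mathcal G_J$ on disjoint closed subintervals of $(0,2^{-r-1})$. Extend the result to a continuous function $v_r:\RR\to\RR$ with $v_r(t+2^{-r-1})=-v_r(t)$. This function is $1$-periodic, and its Fourier series contains only frequencies that are odd multiples of $2^r$. Let $u_r$ be a Fej\'er mean of $v_r$ with $\|u_r-v_r\|_{L^\infty(\RR)}\le\eta_r$. Choose $\eps_r>0$ successively so small that
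\[
\eps_r\sup_{z\in\CC,\,|z|\le r}|u_r(z)|\le2^{-r}\qquad\text{and}\qquad\eps_r\|u_r\|_{L^\infty(\RR)}\le2^{-r}\eps_i\eta_i\quad\text{for all }i<r .
\]
Then $\phi:=\sum_{r\ge0}\eps_ru_r$ is entire and real-valued on $\RR$. Averaging over the shifts by $j2^{-r}$ annihilates $u_i$ for $i<r$ and fixes $u_i$ for $i\ge r$. Therefore
\begin{equation}\label{eq:unlock}
\Big|v_r(t)-\frac1{2^r\eps_r}\sum_{j=0}^{2^r-1}\phi(t+j2^{-r})\Big|\le\eta_r+\frac1{\eps_r}\sum_{i>r}\eps_i\|u_i\|_{L^\infty(\RR)}\le2\eta_r\qquad(t\in\RR).
\end{equation}

Now let $m_r\le m<m_{r+1}$ and $J:=\lfloor m/\gamma(m)\rfloor$. If $J=0$, the zero network suffices. Otherwise, \eqref{eq:unlock} approximates each ridge function $g_j(a_j\cdot x)$ with $g_j\in\mathcal G_J$ to within $2\eta_r$, using $2^r$ neurons with arguments in $[0,1]$. In total this takes $2^rJ\le m$ neurons. The error is at most
\[
C_6J^{-k/(d-1)}+2J\eta_r\le(C_6+2)J^{-k/(d-1)},
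\]
and $J\ge m/(2\gamma(m))$.
\end{proof}

\section{Postponed proofs concerning the input dimension}\label{app:dim}

\begin{lemma}\label{lem:ball}
Let $\phi:\RR^\ell\to\CC$ be piecewise D-finite. Then there exists $C=C(\phi)$ such that for all $d\ge\ell$ and $m,R\in\NN$ the vectors $(\int x^\alpha g\,d\mu_d)_{|\alpha|\le R}$, $g\in\Sigma^\phi_{d,m}$, lie in the closure of the image of a polynomial map of degree at most $CR$ in at most $Cmd$ real variables.
\end{lemma}

\begin{proof}
As before, it suffices to treat one neuron. Write $A=A'W$, where $A'\in\RR^{\ell\times\ell}$ and $W\in\RR^{\ell\times d}$ has orthonormal rows. If $x$ has law $\mu_d$, then $t:=Wx$ has the density $\kappa\,(1-|t|^2)^{(d-\ell)/2}$ on $B_\ell$, with $\kappa=\kappa(d,\ell)$. Given $t$, we have $x=W^Tt+\sqrt{1-|t|^2}\,y$, where $y$ is uniformly distributed in the unit ball of $\ker W$. By rotation invariance, $\EE(\xi\cdot y)^j$ vanishes for odd $j$ and equals $\kappa_j(|\xi|^2-|W\xi|^2)^{j/2}$ for even $j$, where $\kappa_j$ depends only on $j$ and $d-\ell$. Hence, for $\xi\in\RR^d$,
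\[
\EE\big[(\xi\cdot x)^n\,\big|\,t\big]=\sum_{j\le n,\ j\text{ even}}\binom nj\kappa_j\,(W\xi\cdot t)^{n-j}\big[(1-|t|^2)(|\xi|^2-|W\xi|^2)\big]^{j/2}.
\]
This is a polynomial of degree at most $n$ in $t$ and of degree at most $n$ in $W$. Each monomial $x^\alpha$ is a linear combination of powers $(\xi\cdot x)^{|\alpha|}$. Thus there are polynomials $p_{\alpha\beta}$ of degree at most $R$, independent of the neuron, such that for $|\alpha|\le R$
\[
c\int x^\alpha\phi(Ax+b)\,d\mu_d=\sum_{\beta\in\NN_0^\ell,\ |\beta|\le R}p_{\alpha\beta}(W)\cdot c\,\kappa\int_{B_\ell}t^\beta\phi(A't+b)(1-|t|^2)^{(d-\ell)/2}\,dt .
\]
Apply Proposition~\ref{prop:neuron} on $B_\ell$ with $s=(d-\ell)/2$. Its constants do not depend on $s$, and hence not on $d$. The map $(W,y)\mapsto\big(\sum_\beta p_{\alpha\beta}(W)\,\Psi_R(y)_\beta\big)_{|\alpha|\le R}$ on $\RR^{\ell d+\rho}$ has the required properties.
\end{proof}

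\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $R:=d\lceil16d/\eps^2\rceil$, and let $\Pi$ be the orthogonal projection in $L^2(\mu_d)$ onto the polynomials of degree at most $R$. Let $g_1,\dots,g_M$ be networks in the unit ball of $L^2(\mu_d)$ with pairwise $\|\cdot\|_{*,\mu_d}$-distances larger than $\eps$. It suffices to bound $M$. Lemma~\ref{lem:bernstein} gives $\|\Pi g_i-\Pi g_j\|_{L^2(\mu_d)}\ge\eps/2$ for $i\ne j$.

By the Johnson--Lindenstrauss lemma \cite{JL}, there are $N\le C\ln(2M)$ and an $\RR$-linear map $T$ into $\RR^N$ such that $\frac12\|v\|_{L^2(\mu_d)}\le|Tv|\le\|v\|_{L^2(\mu_d)}$ whenever $v$ is one of the $\Pi g_i$ or one of their differences. The points $T\Pi g_i$ lie in $[-1,1]^N$ and are $\eps/(4\sqrt N)$-separated. They depend $\RR$-linearly on the moments of $g_i$ of degree at most $R$. Lemmas~\ref{lem:ball} and~\ref{lem:warren} therefore give
\[
\ln M\le P\ln(CR/\eps)+\tfrac32P\ln\ln(2M)
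\]
with $1\le P\le Cmd$ and $C=C(\phi)$. We apply the inequality $\ln u\le\ln(3P)+u/(3P)$ to $u=\ln(2M)$ and move the resulting term $\frac12\ln M$ to the left-hand side. This yields $\ln M\le C'md\ln(2md/\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curse}]
By comparison of volumes, the ball $\frac12B_d$ contains $N:=2^d$ points $x_i$ of pairwise distance at least $\frac14$. Fix a smooth function $\psi:\RR\to[0,1]$ with $\psi=1$ on $[0,16^{-2}]$ and $\psi=0$ on $[9^{-2},\infty)$. The functions $\psi(|x-x_i|^2)$ have disjoint supports. By the chain rule, their partial derivatives of order at most $k$ are bounded independently of $d$. Hence there is $c_k>0$, depending only on $k$, such that
\[
f_\sigma:=c_k\sum_{i=1}^N\sigma_i\,\psi(|\cdot-x_i|^2)\in\Ck\qquad\text{for all }\sigma\in\{-1,1\}^N .
\]
Let $p_i$ be the multiple of $(1-|x-x_i|^2/4)^n$ that is a probability density with respect to $\mu_d$. Comparing with the ball of radius $\frac1{32}$ around $x_i$, we see that its mass outside the ball of radius $\frac1{16}$ around $x_i$ is at most $32^d(1-2^{-10})^n(1-2^{-12})^{-n}$. This is at most $\frac14$ if $n$ is a sufficiently large absolute multiple of $d$. Consequently $\sigma_i\int f_\sigma p_i\,d\mu_d\ge c_k/2$.

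Let $\eps_0:=c_k/4$, and suppose that each $f_\sigma$ has uniform distance at most $\eps_0$ from some $g_\sigma\in\Sigma^\phi_{d,m}$. Then the $2^N$ vectors $\big((2c_k)^{-1}\RE\int g_\sigma p_i\,d\mu_d\big)_{i\le N}$ lie in $[-1,1]^N$ and are $\frac14$-separated. Lemmas~\ref{lem:ball} and~\ref{lem:warren} with $R=2n$ give $2^N\le(CdN)^{Cmd}$, where $C=C(\phi)$. Taking logarithms yields $2^d\le C'md^2$.
\end{proof}

\end{document}
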